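\documentclass[twocolumn,prb,amsmath,amssymb,eqsecnum]{revtex4}
\begin{document}

\title{Light-front approach to the damping of two-dimensional interacting bosons beyond leading order in momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the first correction to the long-wavelength quasiparticle pole of a two-dimensional Bose gas at zero temperature, to all orders in the loop expansion. The action of the Goldstone mode is reduced to a light-front Hamiltonian whose leading part is the quantum Kadomtsev--Petviashvili model, and all subleading terms are evaluated exactly in the quasiparticle state. This gives the $k^5$ terms of the excitation energy and of the Beliaev damping in closed form, at arbitrary coupling, in terms of the equation of state and two dispersion parameters. There is no $k^4$ term. When the parameters take their Gross--Pitaevskii values, the $k^6$ term of the squared complex frequency cancels at every loop order, so that the Bogoliubov form of the spectrum survives with a complex coefficient. In the dilute gas the first deviation from the cubic damping law is set by the inverse healing length and not by the Ginzburg scale. We check the result against the golden rule and against the classical solitary wave.
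\end{abstract}

\maketitle

\section{Introduction}

The excitations of a weakly interacting Bose gas were found by Bogoliubov,\cite{Bog} and Beliaev\cite{Bel} showed that they decay into pairs. Their spectrum bends away from a linear one at $k_c=2mc$, where $m$ is the boson mass and $c$ the sound velocity. Perturbation theory for the self-energies fails below a second scale, the Ginzburg scale $k_G$, and the exact anomalous self-energy vanishes at zero momentum and frequency.\cite{Nep} The propagators nevertheless retain a sound pole,\cite{GN} as is evident in Popov's phase representation.\cite{Popov}

Sinner, Hasselmann, and Kopietz\cite{SHK} and Dupuis\cite{Dupuis} connected these regimes with the functional renormalization group (FRG). In dimension $D=2$, Ref.~[\onlinecite{SHK}] obtained numerically a spectrum of Bogoliubov type and a damping $\gamma_k\propto k^3$. The flow equations were truncated, and the continuation to real frequencies could not be carried out for $k\ll k_G$. The authors left open whether $k_G$ affects the spectrum or the damping.

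The analytical results for the damping that we know of are one-loop results,\cite{Kreisel,Chung,Lange} including recent ones in three dimensions.\cite{DP} In $D=2$ this is insufficient unless the gas is dilute. Castin, Serafin, and Sinatra,\cite{CSS} in a study of thermal phonons, pointed out that small energy denominators for nearly collinear phonons keep the loop parameter finite at long wavelengths. Each coefficient in the momentum expansion of the pole is therefore an infinite sum of diagrams. The leading diagrams are those of the quantum Kadomtsev--Petviashvili (KP) model. Kozlowski, Sklyanin, and Torrielli\cite{KST} introduced this model for discrete longitudinal momenta and studied its Bethe ansatz; see also Ref.~[\onlinecite{PT}].

The KP model is scale invariant. It can only produce a pure $k^3$ law and says nothing about the momentum at which that law is modified. Here we go beyond the KP limit and sum the next term of the expansion to all loop orders. The result, Eq.~(\ref{main}), gives the $k^5$ terms of both energy and damping. It answers the question of Ref.~[\onlinecite{SHK}] at the first orders in momentum at which a crossover scale can appear.

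In Sec.~\ref{sec:model} we define the model and its low-energy parameters. In Sec.~\ref{sec:LF} we derive the light-front Hamiltonian, construct the unperturbed state, and evaluate the corrections in it. The spectrum and damping are discussed in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} is a summary. Appendix~\ref{app:mom} contains the sums over particle number. Appendices~\ref{app:GR} and \ref{app:cl} contain two independent checks.

\section{Quasiparticles of the interacting Bose gas}
\label{sec:model}

We consider bosons of density $\rho$ with a finite-range interaction in $D=2$, and set $\hbar=1$. We assume a uniform superfluid ground state, invariant under rotations, reflections, and time reversal, whose only gapless field is the phase $\theta$. At low energies the boson field is $\sqrt{\rho^0}e^{-i\theta}$ plus terms with derivatives of $\theta$, where $\rho^0$ is the condensate density. The normal Green's function thus shares its poles with the propagator of $\theta$. We write the pole, continued from the upper half plane, as
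\begin{equation}
\omega(k)=E_k-i\gamma_k .
\end{equation}

Our starting point is the standard local derivative expansion of a Galilean superfluid.\cite{Popov,SW} With subscripts denoting derivatives, its Lagrangian is
\begin{equation}
\mathcal P(X)+\dots,\qquad X=\mu+\theta_t-\frac{(\nabla\theta)^2}{2m}.
\label{PX}
\end{equation}
The dots stand for all allowed terms that contain second or higher derivatives of $\theta$. We use dimensional regularization. Vacuum loops then vanish, $\mathcal P(\mu)$ is the exact pressure, and $c$ is the exact sound velocity. The quadratic part of Eq.~(\ref{PX}) has the dispersion
\begin{equation}
\omega_0^2=c^2k^2+2\alpha\frac{k^4}{m^2}+2\beta\frac{k^6}{m^4c^2}+\dots .
\label{tree}
\end{equation}
The real numbers $\alpha$ and $\beta$ include all short-distance renormalizations. The remaining parameters are
\begin{align}
n&=\frac{\rho}{(mc)^2},& b&=1+\frac{\rho}{c}\frac{\partial c}{\partial\rho},\nonumber\\
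\alpha'&=\rho\frac{\partial\alpha}{\partial\rho},& b'&=\rho\frac{\partial b}{\partial\rho}.
\end{align}
We do not assume that any of them is large or small. From now on $m=c=1$, so that $k_c=2$.

In the dilute gas $n\gg1$, and up to corrections of order $1/n$ the parameters have the Gross--Pitaevskii (GP) values
\begin{equation}
\alpha=\tfrac18,\qquad b=\tfrac32,\qquad \beta=\alpha'=b'=0 .
\label{GP}
\end{equation}
The one-loop damping\cite{Kreisel,Chung} and the estimate of the Ginzburg scale in Ref.~[\onlinecite{SHK}] then read
\begin{equation}
\gamma_k\simeq\frac{\sqrt3\,k^3}{32\pi n},\qquad \frac{k_G}{k_c}\simeq\frac{3}{16\pi n}.
\label{known}
\end{equation}

\section{Light-front approach to the interacting Bose gas}
\label{sec:LF}

We take the momentum along $x$ and use light-front coordinates\cite{BPP} $\sigma=t-x$ and $\tau=(t+x)/2$. Then $\partial_t=\partial_\sigma+\frac12\partial_\tau$ and
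\begin{equation}
Q[\theta]\equiv\theta_t^2-(\nabla\theta)^2=2\theta_\sigma\theta_\tau-\theta_y^2 .
\end{equation}
A wave $e^{-ip\sigma-i\Omega\tau+iqy}$ has $p=(\omega+k_x)/2$ and $\Omega=\omega-k_x$.

Near the sound cone $p\sim k$, $q\sim k^2$, and $\Omega\sim k^3$. We therefore assign the weights $1,2,3$ to $\partial_\sigma,\partial_y,\partial_\tau$, and the weight $1$ to $\theta$. The integration measure has weight $-6$. An operator of weight $6+j$ contributes at relative order $k^j$, regardless of how many vertices of weight $6$ accompany it. Loop momenta at wide angles do not spoil this counting. The expanded integrands contain no scale there and vanish in dimensional regularization, as usual in an expansion by regions.\cite{BS}

\subsection{Derivative expansion}

Consider a monomial with $N$ fields and $r\ge N$ derivatives. Spatial derivatives are contracted in pairs. Each such pair equals a pair of time derivatives, of weight $2$, minus a Lorentz contraction, of weight $4$. With $\ell$ Lorentz contractions the lowest weight is $N+r+2\ell$. Time reversal, $(t,\theta)\to(-t,-\theta)$, requires $N+r$ to be even, so all weights are even.

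The only operator of weight $4$ is $\theta_t^2$, and it is absent because $c=1$. Up to total derivatives the next operators are
\begin{align}
\text{weight 6:}&\quad Q[\theta],\ \ \theta_{tt}^2,\ \ \theta_t^3;\nonumber\\
\text{weight 8:}&\quad Q[\theta_t],\ \ \theta_{ttt}^2,\ \ \theta_t\theta_{tt}^2,\ \ \theta_tQ[\theta],\ \ \theta_t^4 .
\end{align}
A substitution $\theta\to\theta+{\rm const}\times\theta_{tt}$ removes $Q[\theta_t]$ and, at this weight, changes only the coefficients of $\theta_{ttt}^2$ and $\theta_t\theta_{tt}^2$. Local substitutions do not move poles.\cite{Arzt} The Lagrangian is thus $n\mathcal L$ with
\begin{align}
\mathcal L={}&\tfrac12Q-\alpha\theta_{tt}^2-\tfrac b3\theta_t^3+\tfrac12\theta_tQ\nonumber\\
&+u_1\theta_{ttt}^2+u_2\theta_t\theta_{tt}^2+u_3\theta_t^4 .
\label{L}
\end{align}

Terms with one derivative per field come from $\mathcal P(X)$ alone. Differentiating $c^2=\mathcal P'/\mathcal P''$ twice gives $\mathcal P'''=n(3-2b)$ and $\mathcal P''''=n[(3-2b)(5-4b)-2b']$. Inserting $(\nabla\theta)^2=\theta_t^2-Q$ yields the coefficients of $\theta_t^3$ and $\theta_tQ$ shown above, and
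\begin{equation}
u_3=\frac{\mathcal P''''-6\mathcal P'''+3n}{24n}=\frac{b(4b-5)-b'}{12}.
\end{equation}
Comparison with Eq.~(\ref{tree}) gives $u_1=4\alpha^2-\beta$.

Galilean invariance fixes $u_2$. The background $\theta=\epsilon(t-x)$ is a uniform fluid with velocity $\epsilon$ and chemical potential $\mu+\epsilon$, to first order in $\epsilon$. By Eq.~(\ref{tree}) it shifts the frequency of a small wave by
\begin{equation}
\delta\omega=\epsilon\left\{bk+[\alpha'-(b-1)\alpha]k^3+\dots\right\}.
\end{equation}
This background respects the weights, with $\epsilon\sim k^2$, so Eq.~(\ref{L}) suffices to compute the same shift. The dispersion equation is
\begin{equation}
\tfrac{1+\epsilon}{2}(\omega^2-k^2)-(\alpha-\epsilon u_2)\omega^4-\epsilon b\omega^2+\epsilon\omega(\omega-k)=0,
\end{equation}
which gives $\delta\omega=\epsilon\{bk+[(5b-2)\alpha-u_2]k^3\}$. Hence
\begin{equation}
u_2=(6b-3)\alpha-\alpha' .
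\end{equation}

\subsection{Light-front Hamiltonian}

The parts of Eq.~(\ref{L}) with weights $6$ and $8$ are
\begin{align}
\mathcal L_0={}&\theta_\sigma\theta_\tau-\tfrac12\theta_y^2-\alpha\theta_{\sigma\sigma}^2-\tfrac b3\theta_\sigma^3,\\
\mathcal L_1={}&-2\alpha\theta_{\sigma\sigma}\theta_{\sigma\tau}+(1-\tfrac b2)\theta_\sigma^2\theta_\tau-\tfrac12\theta_\sigma\theta_y^2\nonumber\\
&+u_1\theta_{\sigma\sigma\sigma}^2+u_2\theta_\sigma\theta_{\sigma\sigma}^2+u_3\theta_\sigma^4 .
\end{align}
We remove the $\tau$ derivatives from $\mathcal L_1$ by a transformation of the kind used in normal forms for nonlinear waves.\cite{Kodama} Up to total derivatives, the variations of $\mathcal L_0$ under $\delta\theta=\theta_{\sigma\sigma}$ and $\delta\theta=\theta\theta_\sigma$ are, respectively,
\begin{subequations}
\begin{gather}
-2\theta_{\sigma\sigma}\theta_{\sigma\tau}+\theta_{\sigma y}^2+2\alpha\theta_{\sigma\sigma\sigma}^2+2b\theta_\sigma\theta_{\sigma\sigma}^2,\\
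\theta_\sigma^2\theta_\tau-\tfrac12\theta_\sigma\theta_y^2-5\alpha\theta_\sigma\theta_{\sigma\sigma}^2-\tfrac{2b}3\theta_\sigma^4 .
\end{gather}
\end{subequations}
After the substitution $\theta\to\theta-\alpha\theta_{\sigma\sigma}+(\frac b2-1)\theta\theta_\sigma$, the generator of $\tau$ translations is $H_0+H_1$, where
\begin{align}
H_1=n\!\int\! d\sigma dy\,\big[&\alpha\theta_{\sigma y}^2+\tfrac b4\theta_\sigma\theta_y^2-f_1\theta_{\sigma\sigma\sigma}^2\nonumber\\
&-f_2\theta_\sigma\theta_{\sigma\sigma}^2-f_3\theta_\sigma^4\big],
\label{H1}
\end{align}
\begin{equation}
f_1=2\alpha^2-\beta,\quad f_2=\big(\tfrac{3b}2+2\big)\alpha-\alpha',\quad f_3=\tfrac{3b-b'}{12}.
\label{f}
\end{equation}

We quantize by writing
\begin{equation}
\theta_\sigma=\int_0^\infty\!\frac{dp}{\sqrt{4\pi n}}\left[J_p(y)e^{-ip\sigma}+{\rm h.c.}\right],\quad J_p=\sqrt p\,a_p,
\end{equation}
with $[a_p(y),a^\dagger_{p'}(y')]=\delta(p-p')\delta(y-y')$. Self-contractions are scaleless, so all operators are normal ordered. With $g=b/\sqrt{4\pi n}$,
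\begin{align}
H_0={}&\int\! dy\,dp\left[\frac{\partial_ya_p^\dagger\,\partial_ya_p}{2p}+\alpha p^3a_p^\dagger a_p\right]\nonumber\\
&+\frac g2\int\! dy\,dp_1dp_2\left[J^\dagger_{p_1+p_2}J_{p_1}J_{p_2}+{\rm h.c.}\right].
\end{align}
This is the Hamiltonian of Ref.~[\onlinecite{KST}] with continuous $p$. The total longitudinal momentum $P=\sum_ip_i$ is conserved. Since all $p_i$ are positive, the vacuum is empty and $\theta$ creates only one-particle components from it. The propagator of $\theta$ is therefore proportional to the one-particle matrix element of $(\Omega-H_0-H_1)^{-1}$.

\subsection{Unperturbed quasiparticle state}

To evaluate $H_1$ we need the quasiparticle state of $H_0$. Guided by McGuire's bound state of one-dimensional bosons,\cite{McG} we take its $N$-particle components at zero transverse momentum to be
\begin{equation}
\Psi_N=C^{N-1}\prod_i\sqrt{p_i}\,\exp\Big(-\kappa\sum_{i<j}p_ip_j|y_i-y_j|\Big).
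\label{Psi}
\end{equation}
Two particles at the same $y$ enter the exponent like one particle with their combined momentum. Therefore
\begin{equation}
J_{p_1}(y)J_{p_2}(y)|\Psi\rangle=C\frac{p_1p_2}{p_1+p_2}J_{p_1+p_2}(y)|\Psi\rangle .
\label{fuse}
\end{equation}
We define
\begin{equation}
z=-\frac{\kappa^2}6,\quad \zeta=\frac{gC}{12},\quad S_i=\sum_{j\ne i}p_j\,{\rm sgn}(y_i-y_j).
\end{equation}
Then $\partial_{y_i}\Psi_N=-\kappa p_iS_i\Psi_N$ and $\sum_ip_iS_i^2=(P^3-\sum_ip_i^3)/3$. Using Eq.~(\ref{fuse}) for the term $J^\dagger JJ$, we find
\begin{align}
\frac{(H_0\Psi)_N}{\Psi_N}={}&zP^3+(\alpha+\zeta-z)\sum_ip_i^3\nonumber\\
&+\Big(\kappa+\frac gC\Big)\sum_{i<j}(p_i+p_j)\delta(y_i-y_j).
\end{align}
Thus $\Psi$ is an eigenstate with eigenvalue $zP^3$ if $C=-g/\kappa$ and $\zeta=z-\alpha$. These conditions give $\kappa^3+6\alpha\kappa=g^2/2$, or
\begin{equation}
z(z-\alpha)^2=-\frac{b^4}{24^3\pi^2n^2}.
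\label{cubic}
\end{equation}

There is always exactly one root $\kappa=\kappa_0>0$. Its state is normalizable (Appendix~\ref{app:mom}) and undamped. For $\alpha<0$ it is the phonon. For $\alpha>0$ it is the quantum counterpart of the KP lump.\cite{Manakov}

For $\alpha\ge0$ the phonon is the root $\kappa=-\kappa_0/2-i\kappa_1$, where $\kappa_1=(6\alpha+3\kappa_0^2/4)^{1/2}$ and ${\rm Im}\,z<0$. To see this, rotate $y\to e^{i\pi/4}y$, as is usual for resonances.\cite{Moiseyev} The energy denominators of the retarded perturbation series become $\alpha(P^3-\sum p_i^3)+i\sum q_i^2/2p_i$, and for $\alpha>0$ they do not vanish for $N\ge2$. The rotated state is square integrable because ${\rm Re}(\kappa e^{i\pi/4})>0$. It has a power series in $g$ that starts with one free phonon. Since the Rayleigh--Schr\"odinger series is unique, $zP^3$ is the sum of the loop expansion of the phonon pole.

The terms linear in $H_1$, summed over all orders in $g$, give
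\begin{equation}
\Omega=zP^3+wP^5,\qquad w=\left.\frac{(\Psi,H_1\Psi)}{(\Psi,\Psi)}\right|_{P=1}.
\label{Omega}
\end{equation}
The product $(\,,)$ involves no complex conjugation. It is independent of the rotation angle and analytic in $\kappa$, so we may compute for $\kappa>0$ and continue.

The pole lies at the threshold for emitting soft phonons, but the next order remains infrared finite. A soft phonon has a squared coupling proportional to $p$ and costs an energy $q^2/2p+{\rm const}\times p$, so its contribution converges at $p=0$.

\subsection{Matrix elements}

We set $P=1$ and write $\langle\!\langle O\rangle\!\rangle$ for the normalized expectation value of $n\int d\sigma dy\,O$. Equation~(\ref{fuse}) reduces all five operators in $H_1$ to the one-body averages
\begin{equation}
M_r=\Big\langle\sum_ip_i^r\Big\rangle,\qquad L_5=\Big\langle\sum_ip_i^3S_i^2\Big\rangle .
\end{equation}
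In Appendix~\ref{app:mom} we show that, with $\lambda=C^2/2\kappa=\zeta/z$,
\begin{equation}
M_3=\frac2{\lambda+2},\quad M_5=\frac{12}{(\lambda+2)(\lambda+6)},\quad L_5=\frac{\lambda M_5}{30}.
\label{moments}
\end{equation}
The quadratic operators are then
\begin{equation}
\langle\!\langle\theta_{\sigma\sigma\sigma}^2\rangle\!\rangle=M_5,\qquad
\langle\!\langle\theta_{\sigma y}^2\rangle\!\rangle=\kappa^2L_5=-\frac\zeta5M_5 .
\label{me1}
\end{equation}

Let $O$ be a cubic operator whose vertex is that of $\theta_\sigma^3$ times a factor $K(p_1,p_2)$. Its two conjugate parts contribute equally, and Eq.~(\ref{fuse}) gives
\begin{equation}
\langle\!\langle O\rangle\!\rangle=\frac{36\zeta}b\Big\langle\sum_i\int_0^{p_i}\!dp_1\,p_1p_2K\Big\rangle,\quad p_2=p_i-p_1 .
\label{cub}
\end{equation}
For $\theta_\sigma\theta_{\sigma\sigma}^2$ we have $K=(p_i^2-p_1p_2)/3$, so that
\begin{equation}
\langle\!\langle\theta_\sigma\theta_{\sigma\sigma}^2\rangle\!\rangle=\frac{8\zeta}{5b}M_5 .
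\end{equation}

In $\theta_\sigma\theta_y^2$, each factor $\theta_y$ replaces $J_p$ by $ip^{-1}\partial_yJ_p$. The two annihilated particles have $S_1=S_i+p_2s$ and $S_2=S_i-p_1s$, where $s={\rm sgn}(y_1-y_2)$. At $y_1=y_2$ one takes the mean of the two one-sided limits.

If both derivatives act on annihilation operators, they give $-\kappa^2(S_i^2-p_1p_2)-2\kappa\delta(0)$. The two terms in which one derivative acts on the creation operator give $\kappa^2S_i^2$ each. Here $\delta(0)=\int dq/2\pi$ vanishes in dimensional regularization. By Eq.~(\ref{cub}) it multiplies $\sum_ip_i^3$ with a coefficient independent of the root, so it is simply a renormalization of $\alpha$. No other divergence occurs. Hence $K=-2z(S_i^2+p_1p_2)$ and
\begin{equation}
\langle\!\langle\theta_\sigma\theta_y^2\rangle\!\rangle=-\frac{12\zeta z}b\Big(L_5+\frac{M_5}5\Big)=-\frac{2\zeta(\zeta+6z)}{5b}M_5 .
\end{equation}

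Finally, let $(J^2)_p$ and $(J^3)_p$ denote convolutions in $p$. Then
\begin{align}
n\!\int\! d\sigma\,\theta_\sigma^4=\int\!\frac{dp}{8\pi n}\big\{&6(J^2)_p^\dagger(J^2)_p\nonumber\\
&+4[J_p^\dagger(J^3)_p+{\rm h.c.}]\big\}.
\end{align}
Acting on $\Psi$, Eq.~(\ref{fuse}) gives $(J^2)_p=Cp^2J_p/6$ and $(J^3)_p=C^2p^4J_p/120$. Therefore
\begin{equation}
\langle\!\langle\theta_\sigma^4\rangle\!\rangle=\frac{C^2}{8\pi n}\Big(\frac16+\frac1{15}\Big)M_5=\frac{84\zeta^2}{5b^2}M_5 .
\label{me5}
\end{equation}

\section{Excitation energy and damping of quasiparticles}
\label{sec:res}

Inserting Eqs.~(\ref{me1})--(\ref{me5}) into Eq.~(\ref{H1}) and using $z=\alpha+\zeta$, we obtain
\begin{equation}
\frac w{M_5}=-f_1-\frac{4\alpha\zeta}5-\frac{7\zeta^2}{10}-\frac{8f_2\zeta}{5b}-\frac{84f_3\zeta^2}{5b^2}.
\end{equation}
We return to ordinary variables with $\omega^2-k^2=2P\Omega$ and $P=k+\Omega/2$. Equation~(\ref{Omega}) becomes
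\begin{equation}
\omega^2=k^2+2zk^4+2z_6k^6+O(k^8),
\label{exp}
\end{equation}
with $z_6=w+2z^2$. The remainder is estimated by power counting and may contain logarithms.

By Eq.~(\ref{moments}), $2z^2=M_5(2\alpha^2+\frac{16}3\alpha\zeta+\frac72\zeta^2)$. Together with Eq.~(\ref{f}) this gives our main result,
\begin{widetext}
\begin{equation}
z_6=\frac{12z^2}{(3z-\alpha)(7z-\alpha)}\left\{\beta+\frac{8\left[3\alpha'+2(2b-3)\alpha\right]}{15b}(z-\alpha)+\frac{7\left[b'+(2b-3)b\right]}{5b^2}(z-\alpha)^2\right\},
\label{main}
\end{equation}
\end{widetext}
where $z$ is the root of Eq.~(\ref{cubic}) for the branch in question. The denominator cannot vanish, because $\lambda$ is either positive or non-real for the roots selected above. The energy and damping are
\begin{subequations}
\label{Egamma}
\begin{align}
E_k&=k+{\rm Re}\,z\;k^3+{\rm Re}\big(z_6-\tfrac12z^2\big)k^5+O(k^7),\\
\gamma_k&=-{\rm Im}\,z\;k^3-{\rm Im}\big(z_6-\tfrac12z^2\big)k^5+O(k^7).
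\end{align}
\end{subequations}
Terms of order $k^4$ are absent because all weights are even.

For $\alpha>0$ the loop parameter is $\eta=b^2/[\pi n(24\alpha)^{3/2}]$, and the phonon root is $z=\alpha(1-i\eta+\eta^2/2+\dots)$. This series converges for $\eta^2<4/27$, and Eq.~(\ref{main}) continues the loop expansion of $z_6$ to all $\eta$. The result stays finite even at $\alpha=0$, where the golden rule diverges. There $z=e^{-i\pi/3}(b^2/\pi n)^{2/3}/24$ and the prefactor in Eq.~(\ref{main}) equals $4/7$.

Since $\beta$ is real, it drops out of ${\rm Im}(z_6/M_5)$. This gives a relation between the $k^5$ terms of energy and damping that involves only the equation of state and the $k^3$ terms as functions of density.

The braces in Eq.~(\ref{main}) simplify for a scale-invariant fluid, where $c^2\propto\rho$ and $\alpha$ is independent of density. Then $2b-3=b'=\alpha'=0$, and only $\beta$ remains. For the GP values (\ref{GP}) this term vanishes as well, and
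\begin{equation}
\omega(k)=k\sqrt{1+2zk^2}+O(k^7)
\label{bogform}
\end{equation}
at every order in $\eta$ and on both branches. Through this order the phonon loops preserve the Bogoliubov form and only replace $1/8$ by the complex number $z$. Deviations from that form measure how far the low-energy parameters are from their GP values.

We now turn to the Ginzburg scale. In the dilute gas $\eta\simeq\sqrt3/4\pi n$. The three coefficients in the braces of Eq.~(\ref{main}) are of order $1/n$ at most, so that ${\rm Im}\,z_6=O(n^{-2})$. Restoring units,
\begin{equation}
\gamma_k=\frac{\sqrt3\,ck^3}{32\pi\rho}\left[1-\frac{k^2}{2k_c^2}+\dots\right],
\label{weak}
\end{equation}
with relative corrections of order $1/n$ to each coefficient.

A crossover at $k_G$ would show up at these orders as a relative correction $k/k_G$ or $(k/k_G)^2$. By Eq.~(\ref{known}) its coefficient would grow like $n$ or $n^2$. The all-orders result has no term of the first kind, and the coefficient of the second tends to a finite limit. The first departure of both $E_k$ and $\gamma_k$ from their asymptotic laws is thus governed by $k_c$. This confirms what the FRG data\cite{SHK} and the phase representation\cite{Popov,Dupuis} suggest.

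On the undamped branch of the dilute gas, $z\simeq-3/(128\pi^2n^2)$ and $z_6=z^2\,O(1/n)$. Its expansion parameter through this order is $kk_G/k_c^2$, which is much smaller than $k/k_c$.

Three checks support Eq.~(\ref{main}). Appendix~\ref{app:GR} reproduces Eq.~(\ref{weak}) from the golden rule, which tests the term linear in $z-\alpha$ at the GP values. Appendix~\ref{app:cl} reproduces Eq.~(\ref{bogform}) for the classical solitary wave. There $z-\alpha\to-\alpha$, so it tests the quadratic term.

The third check is rotational invariance, which is not manifest on the light front. Multiply $\Psi_N$ by $\exp(iv\sum p_iy_i)$ to give it a transverse momentum $v$. By Eq.~(\ref{cub}) with $K=v^2$, the two operators with $y$ derivatives in $H_1$ acquire the additional expectation value
\begin{equation}
v^2\big(\alpha+\tfrac32\zeta\big)M_3=zv^2 .
\end{equation}
This is the value required by $2\Omega-v^2=2z(1+\Omega/2)^4+\dots$, which is the isotropic relation (\ref{exp}) at $P=1$. The check holds at all orders in the coupling.

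\section{Summary and conclusion}
\label{sec:sum}

We have obtained the $k^5$ terms of the quasiparticle energy and damping of the two-dimensional Bose gas in closed form. The calculation needs neither a truncation of the loop expansion nor a numerical continuation to real frequencies, and it applies in particular for $k\ll k_G$. It shows that the Bogoliubov form of the complex spectrum is preserved through this order when the parameters have their GP values, and it gives the deviation for any other values. The Ginzburg scale does not set the first correction to the cubic damping law.

The derivation is one within effective field theory. It rests on the local derivative expansion (\ref{PX}) and on power counting for the remainder, and it is not a mathematical theorem about the many-body Hamiltonian. It concerns the position of the pole at small $k$, not the full line shape. At strong coupling the equation of state and the parameters $\alpha$ and $\beta$ must be supplied by experiment or by a microscopic method such as the FRG. Equation~(\ref{main}) is then an exact constraint on the spectrum that such a method produces.

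\appendix

\section{Moments of the momentum distribution}
\label{app:mom}

Order the particles along $y$ and let $s_j=p_1+\dots+p_j$, with $s_0=0$ and $s_N=1$. The ordering cancels the factor $1/N!$ in the norm. The exponent in Eq.~(\ref{Psi}) becomes $-\kappa\sum_js_j(1-s_j)(y_{j+1}-y_j)$, and $S_i=s_{i-1}+s_i-1$. Integrating $\Psi_N^2$ over the distances between neighbors leaves the measure
\begin{equation}
\prod_{i=1}^N(s_i-s_{i-1})\prod_{j=1}^{N-1}V(s_j)ds_j,\quad V(s)=\frac{\lambda}{s(1-s)} .
\end{equation}

Let $U(s)$ be the sum of these weights over all chains from $0$ to $s$. It satisfies
\begin{equation}
U(s)=s+\int_0^s\!ds'\,(s-s')V(s')U(s'),
\end{equation}
so that $U''=VU$, $U(0)=0$, and $U'(0)=1$. Since $s-s'\le s(1-s')$, the $N$th term of the series is bounded by $s(|\lambda|s)^{N-1}/(N-1)!$. The norm $W=U(1)$ is therefore finite for every $\lambda$. The same bound proves square integrability of the rotated state.

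If $W$ vanished, we would have $\int(|U'|^2+V|U|^2)ds=0$, and $\lambda$ would be real and negative. This does not occur for our roots. For the real root $\lambda=g^2/2\kappa_0^3>0$. For the complex root $\lambda=1-\alpha/z$ is non-real if $\alpha>0$ and equals $1$ if $\alpha=0$.

Put $\tilde U(s)=U(1-s)$. The Wronskian $U'\tilde U-U\tilde U'$ equals $W$. Hence
\begin{equation}
\mathcal G(s,s')=U(\min\{s,s'\})\,\tilde U(\max\{s,s'\})/W
\end{equation}
is the Dirichlet Green's function of $-\partial_s^2+V$ on $[0,1]$.

Consider a particle that occupies the interval $[s,s']$, and write $d=s'-s$ and $S=s+s'-1$. The chains to its left have total weight $\delta(s)+VU=U''(s)$, where $U$ is extended by zero to $s<0$. Those to its right have weight $\tilde U''(s')$. Thus
\begin{equation}
\Big\langle\sum_iF(p_i,S_i)\Big\rangle=\frac1W\int_{s<s'}\!U''(s)\tilde U''(s')\,d\,F(d,S).
\end{equation}
In our cases the product $d\,F$ vanishes at least as $d^4$ on the diagonal. We can integrate by parts twice in each variable without boundary terms. With $\partial_s\partial_{s'}=\partial_S^2-\partial_d^2$, the average becomes
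\begin{equation}
\frac12\int_0^1\!\!\int_0^1\!ds\,ds'\,\mathcal G(s,s')\,(\partial_S^2-\partial_d^2)^2[d\,F].
\end{equation}
For $F=d^3$, $d^5$, and $d^3S^2$, the differentiated factor is $24$, $360d^2$, and $24S^2-48d^2$, respectively.

Let $\xi=s-\frac12$. Direct differentiation shows that $\mathcal G$ maps $1$ to $s(1-s)/(\lambda+2)$ and maps $\xi$ to $\xi s(1-s)/(\lambda+6)$. It follows that
\begin{gather}
\iint\mathcal G=\frac1{6(\lambda+2)},\qquad \iint\mathcal G\,\xi^2=\frac1{120(\lambda+2)},\nonumber\\
\iint\mathcal G\,\xi\xi'=\frac1{120(\lambda+6)}.
\end{gather}
Inserting $d=\xi'-\xi$ and $S=\xi+\xi'$ gives Eq.~(\ref{moments}).

\section{Golden rule at finite momentum}
\label{app:GR}

The cubic energy density of the GP gas is $\frac12\delta\rho(\nabla\theta)^2-\delta\rho(\nabla\delta\rho)^2/8n^2$. In this appendix $E_p=pc_p$ with $c_p=(1+p^2/4)^{1/2}$, and $q=|\mathbf k-\mathbf p|$. The decay vertex and the damping are
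\begin{align}
\mathcal V={}&\sqrt{\frac{kpq}{8nc_kc_pc_q}}\Big[c_pc_q\cos\phi_{pq}+c_kc_p\cos\phi_{kp}\nonumber\\
&\qquad+c_kc_q\cos\phi_{kq}-\frac{k^2+p^2+q^2}8\Big],\\
\gamma_k={}&\frac1{8\pi}\int\frac{pq\,dp\,dq}{\mathcal A}\,\mathcal V^2\,\delta(E_k-E_p-E_q).
\end{align}
Here $\phi_{pq}$ is the angle between the two momenta, and $\mathcal A$ is the area of the triangle with sides $k,p,q$.

Write $e=E_k$, $x=E_p$, $y=E_q$, and $\Sigma=e^2+x^2+y^2$. We use $p=x-x^3/8+7x^5/128+\dots$ and $x+y=e$. To leading order $1-\cos\phi_{pq}=3e^2/8$, and the other two angles follow by permutation. Heron's formula gives $\mathcal A$. Through relative order $k^2$,
\begin{align}
p+q-k&=\tfrac38exy\,(1-\tfrac{35}{96}\Sigma),\nonumber\\
\mathcal A&=\tfrac{\sqrt3}4exy\,(1-\tfrac7{24}\Sigma),\nonumber\\
\mathcal V^2&=\tfrac9{8n}exy\,(1-\tfrac5{12}\Sigma),\nonumber\\
pq\,dp\,dq&=xy\,[1-\tfrac12(x^2+y^2)]\,dx\,dy .
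\end{align}
Therefore
\begin{align}
\gamma_k&=\frac{3\sqrt3}{16\pi n}\int_0^e\!dx\,xy\Big[1-\frac\Sigma8-\frac{x^2+y^2}2\Big]\nonumber\\
&=\frac{\sqrt3e^3}{32\pi n}\Big(1-\frac{e^2}2\Big)=\frac{\sqrt3k^3}{32\pi n}\Big(1-\frac{k^2}8\Big),
\end{align}
in agreement with Eq.~(\ref{weak}).

\section{Classical limit of the undamped branch}
\label{app:cl}

For $n\to\infty$ the undamped branch should become the solitary wave of Jones and Roberts,\cite{JR} whose leading transonic behavior is described by the KP equation.\cite{BGS} A wave of speed $v$ is a stationary point of $\mathcal F=(E-vk)/n$. Eliminating the density from the GP functional gives
\begin{equation}
\mathcal F=\!\int\! d^2r\Big[\frac{(\nabla\theta)^2-B^2}2+\frac{(\nabla B)^2}{8(1+B)}-\frac{(\nabla^2B)^2}{32}+\dots\Big],
\end{equation}
where $B=v\theta_x-(\nabla\theta)^2/2$ and $\theta$ now denotes the ordinary phase.

Set $\epsilon^2=1-v^2$, $x=vX/2\epsilon$, $y=vY/2\epsilon^2$, $\theta_x=-2\epsilon^2f/3v$, and $h=\partial_X^{-1}f_Y$. Through order $\epsilon^5$,
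\begin{align}
9\mathcal F={}&\epsilon^3\!\int\Big[\frac{f^2+h^2+f_X^2}2-\frac{f^3}3\Big]\nonumber\\
&+\epsilon^5\!\int\Big[\frac{f_Y^2-f_{XX}^2}2+ff_X^2-\frac{fh^2}3-\frac{f^4}{18}\Big].
\end{align}
The first line is stationary at the lump\cite{Manakov} $f=6\partial_X^2\ln(3+X^2+Y^2)$, so the second line can be evaluated there. The integrals over the plane, in units of $\pi$, are
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccccc}
$f^2$&$h^2$&$f_X^2$&$f^3$&$f_Y^2$&$f_{XX}^2$&$ff_X^2$&$fh^2$&$f^4$\\ \hline
$24$&$8$&$16$&$48$&$\frac{16}5$&$32$&$\frac{128}5$&$\frac{16}5$&$\frac{672}5$
\end{tabular}
\end{center}
Thus $\mathcal F=\frac{8\pi}9(\epsilon^3+\epsilon^5/3)$, and $k=-n\,d\mathcal F/dv=\frac{8\pi n}3\epsilon(1+\epsilon^2/18)$.

With $\Pi=3k/8\pi n$ this gives $v=1-\Pi^2/2-5\Pi^4/72$. Integrating $dE/dk=v$ yields $E/k=1-\Pi^2/6-\Pi^4/72$, or
\begin{equation}
E^2=k^2-\frac{3k^4}{64\pi^2n^2}+O(k^8).
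\end{equation}
The $k^6$ term cancels, as predicted by Eq.~(\ref{bogform}).

\end{document}
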